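\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Gao--Raicu theorem]
{An elementary proof of the Gao--Raicu theorem on the incidence correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao and Raicu determined which cohomology groups of line bundles vanish on the point-hyperplane incidence correspondence in characteristic $p>0$. We give a short, self-contained proof of their theorem. After one pair of variables is eliminated, the problem is to decide when a power of a bilinear form kills a non-zero inverse polynomial. Non-vanishing is then witnessed by a single monomial, and vanishing follows by differentiating one extremal relation. The only geometric inputs are Serre duality and the cohomology of line bundles on a product of two projective spaces.
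\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Borel--Weil--Bott theorem fails in positive characteristic, and there are few flag varieties for which one can say exactly when a line bundle has cohomology in a given degree. One of them is the \defi{incidence correspondence}
\[
X=\{x_1y_1+\cdots+x_ny_n=0\}\subset \bb{P}V\times\bb{P}V^{\vee}.
\]
Here $\kk$ is an algebraically closed field of characteristic $p>0$, the $\kk$-vector space $V$ has basis $x_1,\dots,x_n$ with $n\geq 3$, and $y_1,\dots,y_n$ is the dual basis. The answer for $X$ is due to Griffith when $n=3$ \cite{Gri}, and to Gao and Raicu in general \cite{GR}. The purpose of this note is to derive it from the Leibniz rule.

\medskip

\noindent{\bf The (non-)vanishing theorem.} Write $\mc{O}_X(a,b)$ for the restriction to $X$ of the line bundle of bidegree $(a,b)$ on $\bb{P}V\times\bb{P}V^{\vee}$. Given $d\geq 1$, let $tq$ be the leading term of $d$ in base $p$, so that
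\begin{equation}\label{eq:tq}
q=p^k,\qquad k\geq 0,\qquad 1\leq t<p,\qquad tq\leq d<(t+1)q.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{GR}}]\label{thm:main}
Let $\mc{L}=\mc{O}_X(a,b)$, put $d=-b-n+1$, and assume that $a\geq d\geq 1$. With $t,q$ as in \eqref{eq:tq}, we have:
\begin{enumerate}
\item $H^{n-1}(X,\mc{L})$ vanishes exactly when $a\geq (t+n-2)q-n+2$.
\item $H^{n-2}(X,\mc{L})$ vanishes exactly when $a=d=(t+1)q-1$ and either $n=3$ or $q=1$.
\item $\mc{L}$ has no cohomology in degrees other than $n-2$ and $n-1$.
\end{enumerate}
\end{theorem}

Every other line bundle on $X$ is either elementary to treat, or can be brought into this range by Serre duality and the exchange of $V$ with $V^{\vee}$ \cite[Section~1]{GR}.

\begin{remark}\label{rem:q=1}
The alternative $q=1$ in part (2) amounts to $a=d<p$. It is left out of the statement in the arXiv text of \cite{GR}, although it does appear in the proof given there. It has to be included: when $n=4$, for instance, $\mc{O}_X(1,-4)$ has no cohomology at all.
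\end{remark}

\medskip

\noindent{\bf Earlier proofs.} Gao and Raicu deduce Theorem~\ref{thm:main} from a formula for the Castelnuovo--Mumford regularity of divided powers of the cotangent sheaf on $\bb{P}V$. They resolve symmetric powers by the Kempf--Weyman technique, filter divided powers using Frobenius truncations, and control the factors through a chain of regularity estimates and hypercohomology spectral sequences. They also note that Andersen's work on Frobenius splittings gives a quicker route to non-vanishing, so that the hard part of the theorem is the vanishing in (1). Kyomuhangi, Marangone, Raicu and Reed have since computed the characters of all the cohomology groups \cite{KMRR24,KMRR26}. Their formulas contain much more information than Theorem~\ref{thm:main}, and they depend on a detailed study of multiplication in the Green--Han--Monsky representation ring. The proof below uses none of these tools, and it returns the regularity formula as a by-product (Remark~\ref{rem:reg}).

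\medskip

\noindent{\bf The argument and its sources.} We start from the standard description of cohomology as the kernel and cokernel of multiplication by $x_1y_1+\cdots+x_ny_n$ on inverse polynomials. As explained in \cite[Section~2]{KMRR24}, the weight spaces for this map are monomial complete intersections, and each of our two steps has a precedent in the study of those rings.

The first step (Lemma~\ref{lem:eliminate}) removes $x_n,y_n$, at the cost of allowing powers of
\[
\theta=x_1y_1+\cdots+x_{n-1}y_{n-1}.
\]
It is a version of the familiar translation of the weak Lefschetz property into a question about relations among powers of linear forms in one fewer variable \cite{KV,Vra}.

The second step (Lemma~\ref{lem:differentiate}) rests on the fact that $\theta^mg=0$ implies $\theta^{m+1}\partial g=0$ for a partial derivative $\partial$. This device goes back to Reid, Roberts and Roitman \cite{RRR}, and is applied in characteristic $p$ in \cite{Vra,LN}. Differentiation is combined with Frobenius descent in work on syzygy gaps in two variables \cite{Mon,Nic}. What we add is the choice of the relation to be differentiated. We take one that is defined over the $r$-th powers of the $y_i$, for the largest possible power $r$ of $p$, and differentiate with respect to $y_i^r$. Carried out after the first step, this gives the sharp bound for all $n$, $d$ and $p$ at once.

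\section{Preliminaries}\label{sec:prelims}

We keep the notation of the introduction, and put $\omega=\theta+x_ny_n$ for the equation of $X$. Powers of $p$ always include $p^0=1$.

\subsection{Inverse polynomials}\label{subsec:inverse}

Let $M$ be the $\kk$-vector space whose basis consists of the monomials
\[
x^{-\alpha}y^{\beta}=\frac{y_1^{\beta_1}\cdots y_n^{\beta_n}}{x_1^{\alpha_1}\cdots x_n^{\alpha_n}},\qquad \alpha_i\geq 1,\quad \beta_i\geq 0.
\]
Polynomials in the $x_i$ and $y_i$ act on $M$ by multiplication, with the rule that a monomial is zero as soon as the exponent of some $x_i$ is non-negative. We call $|\alpha|=\sum\alpha_i$ the \defi{pole order} of the monomial, and $|\beta|=\sum\beta_i$ its \defi{degree}. The monomials of pole order $u\geq 1$ and degree $v\geq 0$ span a subspace $M_{u,v}$, with
\begin{equation}\label{eq:dim}
\dim M_{u,v}=\binom{u-1}{n-1}\binom{v+n-1}{n-1}.
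\end{equation}
Multiplication by $\omega$ lowers the pole order by one and raises the degree by one.

We write $N$ and $N_{u,v}$ for the spaces defined in the same way using only the first $n-1$ pairs of variables. Thus $N=E[y_1,\dots,y_{n-1}]$, where $E$ is the $\kk[x_1,\dots,x_{n-1}]$-module of elements of degree zero in $N$.

\subsection{Derivatives}\label{subsec:derivatives}

For a power $r$ of $p$, the subspace
\[
N^{(r)}=E[y_1^r,\dots,y_{n-1}^r]\subseteq N
\]
is a module over the polynomial ring $\kk[x_1,\dots,x_{n-1},y_1^r,\dots,y_{n-1}^r]$, and this ring contains
\[
\theta^r=x_1^ry_1^r+\cdots+x_{n-1}^ry_{n-1}^r.
\]
On both the ring and the module, let $\partial_i$ be the formal partial derivative with respect to the variable $y_i^r$. The Leibniz rule holds, and $\partial_i(\theta^r)=x_i^r$. If $g\in N^{(r)}$ is killed by every $\partial_i$, then each variable $y_i^r$ occurs in $g$ only with exponents divisible by $p$, so $g\in N^{(pr)}$.

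\subsection{Cohomology as a kernel and a cokernel}\label{subsec:cohomology}

Let $Y=\bb{P}V\times\bb{P}V^{\vee}$. The \v{C}ech computation of the cohomology of projective space \cite[Section~III.5]{Har} and the K\"unneth formula show that, for $u\geq 1$ and $v\geq 0$, the cohomology of $\mc{O}_Y(-u,v)$ is concentrated in degree $n-1$, where it equals $M_{u,v}$. These identifications respect multiplication by bihomogeneous polynomials.

\begin{lemma}\label{lem:sequence}
Let $d\geq 1$, $a\geq 2-n$ and $\mc{L}=\mc{O}_X(a,-d-n+1)$. Then $H^i(X,\mc{L})=0$ for $i\neq n-2,n-1$, and there is an exact sequence
\begin{equation}\label{eq:sequence}
0\to H^{n-1}(X,\mc{L})^{\vee}\to M_{a+n,\,d-1}\overset{\omega}{\lra} M_{a+n-1,\,d}\to H^{n-2}(X,\mc{L})^{\vee}\to 0.
\end{equation}
\end{lemma}

\begin{proof}
The variety $X$ is smooth of dimension $2n-3$, and its canonical bundle is $\mc{O}_X(1-n,1-n)$ by adjunction. With $u=a+n-1\geq 1$, Serre duality therefore reads
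\[
H^i(X,\mc{L})^{\vee}\simeq H^{2n-3-i}(X,\mc{O}_X(-u,d)).
\]
Both assertions follow by taking cohomology in
\[
0\lra\mc{O}_Y(-u-1,d-1)\overset{\omega}{\lra}\mc{O}_Y(-u,d)\lra\mc{O}_X(-u,d)\lra 0.\qedhere
\]
\end{proof}

\section{Multiplication by the bilinear form}\label{sec:proof}

In this section we decide when the middle map in \eqref{eq:sequence} is injective, and then read off Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:injective}
Let $u\geq n-1$ and $d\geq 1$, and let $t,q$ be as in \eqref{eq:tq}. The map $\omega\colon M_{u+1,d-1}\to M_{u,d}$ has a non-zero kernel if and only if
\[
u\leq (t+n-2)q.
\]
\end{theorem}

The proof needs two lemmas. The first eliminates $x_n$ and $y_n$.

\begin{lemma}\label{lem:eliminate}
The map $\omega\colon M_{u+1,d-1}\to M_{u,d}$ has a non-zero kernel if and only if
\begin{equation}\label{eq:relation}
\theta^{d-v}g=0\quad\text{ for some }0\leq v<d\text{ and some }0\neq g\in N_{u,v}.
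\end{equation}
\end{lemma}

\begin{proof}
An element of $M_{u+1,d-1}$ is uniquely a finite sum $G=\sum_{j\geq 0}G_jx_n^{-j-1}$, where $G_j\in N[y_n]$ has pole order $u-j$ and degree $d-1$. We have
\[
\omega G=\sum_{j\geq 0}(\theta G_j+y_nG_{j+1})\,x_n^{-j-1}.
\]
Since $y_n$ acts injectively on $N[y_n]$, the equation $\omega G=0$ is equivalent to
\[
y_n^jG_j=(-\theta)^jG_0\quad\text{ for all }j\geq 0.
\]
The right side is automatically zero for $j\geq u$. Hence $G\mapsto G_0$ identifies the kernel with the space of all
\[
G_0=\sum_{v=0}^{d-1}g_v\,y_n^{d-1-v},\qquad g_v\in N_{u,v},
\]
such that $y_n^j$ divides $\theta^jG_0$ for every $j$. As $\theta$ does not involve $y_n$, this condition says that $\theta^jg_v=0$ whenever $j>d-1-v$. Equivalently, $\theta^{d-v}g_v=0$ for each $v$.
\end{proof}

The second lemma bounds the pole order in such a relation.

\begin{lemma}\label{lem:differentiate}
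If \eqref{eq:relation} holds, then there are a power $r$ of $p$ and an integer $m\geq 1$ with
\[
rm\leq d\qquad\text{and}\qquad u\leq r(m+n-2).
\]
\end{lemma}

\begin{proof}
Keeping $u$ and $d$ fixed, call a triple $(r,g,m)$ \defi{admissible} if $r$ is a power of $p$, $m$ is a positive integer, and $g$ is a non-zero element of some $N_{u,v}$, such that
\[
g\in N^{(r)},\qquad \theta^{rm}g=0,\qquad \deg g+rm\leq d.
\]
By \eqref{eq:relation} there is an admissible triple with $r=1$, and every admissible triple has $r\leq d$. Choose one by first making $r$ as large as possible, then $\deg g$ as small as possible, and then $m$ as small as possible. The last choice ensures that
\[
h=\theta^{r(m-1)}g\neq 0.
\]
Applying $\partial_i=\partial/\partial(y_i^r)$ to the relation $(\theta^r)^mg=0$ gives
\begin{equation}\label{eq:leibniz}
m\,x_i^r\,h+\theta^{rm}\,\partial_ig=0\qquad\text{for }i=1,\dots,n-1.
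\end{equation}
Multiply by $\theta^r$. Since $\theta^rh=0$, we obtain $\theta^{r(m+1)}\partial_ig=0$. If $\partial_ig$ were non-zero, it would have pole order $u$ and degree $\deg g-r$, so $(r,\partial_ig,m+1)$ would be admissible, against the minimality of $\deg g$. Thus $\partial_ig=0$ for all $i$, and so $g\in N^{(pr)}$. It follows that $p\nmid m$, since otherwise $(pr,g,m/p)$ would be admissible, against the maximality of $r$.

Equation \eqref{eq:leibniz} now says that $x_i^rh=0$ for $i=1,\dots,n-1$. Multiplication by $x_i^r$ sends the basis monomials $x^{-\alpha}y^{\beta}$ with $\alpha_i>r$ to distinct basis monomials, and kills the others. So every monomial in $h$ has $\alpha_i\leq r$ for all $i$. Since $h$ is non-zero of pole order $u-r(m-1)$, we conclude that $u-r(m-1)\leq (n-1)r$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
By Lemma~\ref{lem:eliminate}, we must show that \eqref{eq:relation} holds if and only if $u\leq(t+n-2)q$.

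Assume \eqref{eq:relation}, and take $r,m$ from Lemma~\ref{lem:differentiate}. Since $r\leq d<pq$, the power $r$ divides $q$. Both sides of the inequality $rm<(t+1)q$ are then multiples of $r$, so $r(m+1)\leq (t+1)q$. As $n\geq 3$, we get
\[
u\leq r(m+1)+(n-3)r\leq (t+1)q+(n-3)q=(t+n-2)q.
\]

Conversely, if $n-1\leq u\leq(t+n-2)q$, then we can write $u=\alpha_1+\cdots+\alpha_{n-1}$ with $1\leq\alpha_1\leq tq$ and $1\leq\alpha_i\leq q$ for $i\geq 2$. Every term of
\[
\theta^{tq}=(x_1^qy_1^q+\cdots+x_{n-1}^qy_{n-1}^q)^t
\]
is divisible by one of $x_1^{tq},x_2^q,\dots,x_{n-1}^q$, and therefore kills the monomial $g=x^{-\alpha}\in N_{u,0}$. Since $d\geq tq$, this gives $\theta^dg=0$, which is \eqref{eq:relation} with $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (3) is contained in Lemma~\ref{lem:sequence}. By \eqref{eq:sequence} and Theorem~\ref{thm:injective} with $u=a+n-1$, the group $H^{n-1}(X,\mc{L})$ vanishes exactly when $a+n-1>(t+n-2)q$. This is part (1).

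For part (2), we compare the two middle terms of \eqref{eq:sequence} using \eqref{eq:dim}:
\[
\frac{\dim M_{a+n-1,\,d}}{\dim M_{a+n,\,d-1}}=\frac{a}{a+n-1}\cdot\frac{d+n-1}{d}=\frac{ad+(n-1)a}{ad+(n-1)d}.
\]
If $a>d$ then the ratio exceeds $1$, so $\omega$ is not surjective and $H^{n-2}(X,\mc{L})\neq 0$. If $a=d$ then the ratio is $1$, so $H^{n-2}(X,\mc{L})$ and $H^{n-1}(X,\mc{L})$ have the same dimension. By part (1), they vanish exactly when $d\geq(t+n-2)q-n+2$, that is, when
\[
\bigl((t+1)q-1-d\bigr)+(n-3)(q-1)\leq 0.
\]
Both summands are non-negative, so this happens exactly when $d=(t+1)q-1$ and either $n=3$ or $q=1$.
\end{proof}

We close by recovering the regularity formula on which the original proof was based.

\begin{remark}\label{rem:reg}
Let $\mc{R}=\Omega^1_{\bb{P}V}(1)$, and for $d\geq 1$ let $D^d\mc{R}$ be its $d$-th divided power. Since $X$ is the projective bundle of $\mc{R}^{\vee}$ over $\bb{P}V$, the formulas for direct images in \cite[Exercise~III.8.4]{Har} give, as in \cite[Section~2.4]{GR},
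\[
H^j(\bb{P}V,D^d\mc{R}(a-1))\simeq H^{j+n-2}(X,\mc{O}_X(a,-d-n+1)).
\]
Put $\rho=(t+n-2)q-n+2$, and note that $\rho\geq 1$. By Lemma~\ref{lem:sequence}, these groups are zero for $j\geq 2$ and $a\geq 2-n$. By \eqref{eq:sequence} and Theorem~\ref{thm:injective}, for $j=1$ and $a\geq 0$ they are zero exactly when $a\geq\rho$. Hence $D^d\mc{R}$ is $\rho$-regular but not $(\rho-1)$-regular, which is the formula $\operatorname{reg}(D^d\mc{R})=\rho$ of \cite[Theorem~1.3]{GR}.
\end{remark}

\end{document}
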